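\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\uda}{\overline{\dim}_{\,\theta}\,}
\newcommand{\dimh}{\dim_{\mathrm H}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{question}{Question}

\title[Intermediate dimensions of complementary sets]{A short proof of the characterization of upper intermediate dimensions of complementary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the closed subsets of $[0,1]$ whose gaps have prescribed lengths
$a_1\geq a_2\geq\cdots$, with sum $1$. Under a condition on the decay of these
lengths, Angelini determined which functions of $\theta$ occur as the upper
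intermediate dimensions of such sets. We give a short, self-contained proof of
his realization theorem. We keep an explicit number of terms from each dyadic
block of the sequence, form the decreasing Cantor set of these terms, and lay
out the other terms in decreasing order. The proof rests on a formula for the
upper intermediate dimensions of a decreasing Cantor set which is valid for
every sequence of gaps.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The intermediate dimensions of Falconer, Fraser and Kempton~\cite{FFK} measure
a set by means of covers whose diameters lie between $\delta^{1/\theta}$ and
$\delta$. As $\theta$ runs from $0$ to $1$, the upper intermediate dimension
$\uda E$ passes from the Hausdorff dimension of $E$ to its upper box dimension.
Banaji and Rutar~\cite{BR} found all the functions of $\theta$ that can be
obtained in this way. On the line they form the class $\mathcal{H}(0,1)$, which
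is defined by a bound on a Dini derivative (Definition~\ref{def H}).

The same problem can be posed for sets with prescribed gaps. Given a positive,
non-increasing sequence $a=\{a_n\}$ with sum $1$, let $\mathcal{C}_a$ be the
family of \emph{complementary sets} of $a$, that is, the sets left after
deleting from $[0,1]$ disjoint open intervals of lengths $a_1,a_2,\dots$. Among
them are a countable set $D_a$ and the decreasing Cantor set $C_a$, both
described in Section~\ref{sec sets}. The Hausdorff dimensions of complementary
sets were studied by Besicovitch and Taylor~\cite{BT}, and their Assouad
dimensions by Garc\'ia, Hare and Mendivil~\cite{GHM}; see~\cite{survey} for a
survey. Angelini and Molter~\cite{AM} proved that, for fixed $\theta$, the
values of $\uda E$ on $\mathcal{C}_a$ fill the interval $[\uda D_a,\uda C_a]$,
provided that the numbers $s_k(a)=2^{-k}\sum_{n\geq2^k}a_n$ satisfy
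\begin{equation}\label{hyp H}\tag{H}
2<\kappa_1:=\inf_k\frac{s_k(a)}{s_{k+1}(a)}\leq
\kappa_2:=\sup_k\frac{s_k(a)}{s_{k+1}(a)}<\infty .
\end{equation}

Angelini~\cite[Theorem 4.17 and Corollary 4.18]{Ang} then treated all values of
$\theta$ simultaneously. He showed that, under~\eqref{hyp H}, a function $h$
has the form $\theta\mapsto\uda E$ with $E\in\mathcal{C}_a$ if and only if
\[
h\in\mathcal{H}(0,1),\qquad h(1)=\ubd C_a,\qquad
h(\theta)\leq\uda C_a\ \text{ for all }\theta\in[0,1].
\]
The substance of this result is the construction of $E$. In~\cite{Ang}, a
function with controlled Dini derivatives is assembled from mountains and
valleys, and is turned into a sequence of scales by~\cite[Lemma 3.4]{BR}. These
scales are then adjusted and matched with terms of $a$, to produce a Cantor
scheme whose gaps are not in decreasing order.

We give a proof (Theorem~\ref{main}) that needs none of these steps. Instead of
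designing scales and then looking for gaps that fit them, we only decide
\emph{how many} terms to keep from each dyadic block of $a$. This is enough
because, for every sequence $b$, the dimensions of $C_b$ can be read off from
the function
\[
f_b(u)=\log\Bigl(1+\sum_n\min\{1,b_ne^u\}\Bigr)
\]
(Lemma~\ref{formula}). Given any non-negative, non-decreasing, $1$-Lipschitz
function $f$, a suitable choice of the numbers of kept terms gives a
subsequence $b$ with $f_b=\min\{f_a,f\}$ up to a negligible error
(Lemma~\ref{thinning}). A function $f$ that produces $h$ can be written down in
one line, see~\eqref{def f}. Apart from a classical fact about Dini
derivatives, the proof of Theorem~\ref{main} quotes no earlier result.

Several ingredients come from earlier work. From~\cite{Ang} we take the monotone
quotient of Lemma~\ref{quotient}, and the idea of working on ranges of scales
where $C_a$ is large and taking a minimum with the data of $C_a$. Sets formed by
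a decreasing Cantor set and a countable set were used in~\cite{AM}, where
Lemma~\ref{countable} and a version of Lemma~\ref{formula} for regular
sequences also appear. The model for Lemma~\ref{formula}
is~\cite[Proposition 2.11]{BR}. Encoding covering numbers by Lipschitz functions
is a standard device, see for instance~\cite{KS,BR2}. Dimension functions have
been realized as suprema of elementary ones by Rutar~\cite{Rutar} for Assouad
spectra, and by Li~\cite[Section 2]{Li} for macroscopic intermediate
dimensions.

Section~\ref{sec prelim} fixes the notation. Section~\ref{sec sets} contains
the two dimension estimates that we need, one for decreasing Cantor sets and
one for countable sets. In Section~\ref{sec attainable} we select the
subsequence, prove the theorem and deduce the characterization.

\section{Preliminaries}\label{sec prelim}

The diameter of $U\subset\mathbb{R}$ is denoted by $|U|$, and the
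\emph{$t$-cost} of a countable cover $\{U_i\}$ is $\sum_i|U_i|^t$. We write
$X\lesssim Y$ if $X\leq KY$ for a constant $K$ depending only on $\kappa_1$ and
$\kappa_2$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\begin{defi}[\cite{FFK}]
Let $F\subset\mathbb{R}$ be bounded and $\theta\in[0,1]$. A
\emph{$(\delta,\theta)$-cover} of $F$ is a countable cover by sets with
diameters in $[\delta^{1/\theta},\delta]$, where $\delta^{1/0}=0$. The
\emph{upper intermediate dimension} $\uda F$ is the infimum of the $t\geq0$
such that, for each $\epsilon>0$ and all small enough $\delta$, some
$(\delta,\theta)$-cover of $F$ has $t$-cost at most $\epsilon$.
\end{defi}

Thus $\overline{\dim}_{\,0}=\dimh$ and $\overline{\dim}_{\,1}=\ubd$. To prove
that $\uda F\leq t$ it suffices to keep the $t$-cost bounded as $\delta\to0$.
Taking unions of covers shows that $\uda(F\cup F')=\max\{\uda F,\uda F'\}$.

In the variable $u=\log(1/\delta)$, the range of diameters
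$[\delta^{1/\theta},\delta]$ becomes the window $[u,u/\theta]$, to be read as
$[u,\infty)$ when $\theta=0$. Accordingly, for $f:[0,\infty)\to[0,\infty)$ we
put
\[
\Phi_\theta(f):=\limsup_{u\to\infty}\ \inf_{v\in[u,u/\theta]}\frac{f(v)}{v}.
\]
In particular, $\Phi_0(f)$ and $\Phi_1(f)$ are the lower and upper limits of
$f(v)/v$. The quantity $\Phi_\theta(f)$ is monotone in $f$, and does not change
when $o(v)$ is added to $f(v)$.

\section{Complementary sets and their covering numbers}\label{sec sets}

Let $b=\{b_n\}_{n\geq1}$ be any positive, non-increasing, summable sequence,
with sum $L$. The family $\mathcal{C}_b$ consists of the sets obtained by
deleting from $[0,L]$ pairwise disjoint open intervals of lengths
$b_1,b_2,\dots$. These sets are compact and have Lebesgue measure zero. One of
them is
\[
D_b:=\{0\}\cup\Bigl\{\sum_{i\geq n}b_i : n\geq1\Bigr\}.
\]
To define the \emph{decreasing Cantor set} $C_b\in\mathcal{C}_b$, start from
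$I_1=[0,L]$ and divide each closed interval $I_n$, from left to right, into
$I_{2n}$, an open gap of length $b_n$, and $I_{2n+1}$, where
\[
|I_n|=\sum_{i\geq0}\ \sum_{m=0}^{2^i-1}b_{2^in+m}.
\]
Then $C_b$ is what remains of $I_1$ when all the gaps are deleted. The
intervals of \emph{step} $k$ are the $I_n$ with $2^k\leq n<2^{k+1}$. Their mean
length is $s_k(b):=2^{-k}\sum_{n\geq2^k}b_n$, which decreases to $0$. Since
$|I_n|$ is non-increasing in $n$, every interval of step $k-1$ has length at
least $s_k(b)$.

For $r>0$ and $u\geq0$ define
\[
N_b(r):=1+\sum_{n\geq1}\min\{1,b_n/r\}\qquad\text{and}\qquad
f_b(u):=\log N_b(e^{-u}).
\]
Bounding the minimum by $1$ for $n<2^{k+1}$ and by $b_n/r$ otherwise, we get
\begin{equation}\label{N bound}
N_b(r)\leq2^{k+1}+2^{k+1}s_{k+1}(b)/r\leq2^{k+2}
\qquad\text{whenever } r\geq s_{k+1}(b).
\end{equation}

The next lemma corresponds to~\cite[Theorem 4.2 and Lemma 5.3]{AM}, where it is
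assumed that $(s_k/s_{k+1})^{1/k}\to1$. Here nothing is assumed about $b$, so
we will be free to thin out $a$ as irregularly as we wish. The first half of
the proof is the classical computation of the length of a neighbourhood of a
cut-out set~\cite[Section 3.2]{Fal}.

\begin{lem}\label{formula}
For every $E\in\mathcal{C}_b$ and every $\theta\in[0,1]$,
\[
\uda E\leq\Phi_\theta(f_b)=\uda C_b,
\]
and the inequality is an equality when $\theta=1$.
\end{lem}

\begin{proof}
The set $E+[0,r]$ consists of $E$, of $[L,L+r]$, and of an initial piece of
length $\min\{r,b_n\}$ of the $n$-th gap for each $n$. Its measure is therefore
$rN_b(r)$. Cover $E$ greedily from left to right by intervals $[x,x+r]$ with
$x\in E$. These have disjoint interiors and lie in $E+[0,r]$, so there are at
most $N_b(r)$ of them. Conversely, a cover of $E$ by $m$ sets of diameter $r$
gives $rN_b(r)\leq2rm$. Hence $\ubd E=\Phi_1(f_b)$.

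If $t>\Phi_\theta(f_b)$, then for every small $\delta$ there is a positive
$r\in[\delta^{1/\theta},\delta]$ with $N_b(r)\leq r^{-t}$. The greedy cover is
then a $(\delta,\theta)$-cover of $t$-cost at most $1$. Thus
$\uda E\leq\Phi_\theta(f_b)$.

It remains to bound $\uda C_b$ from below. Let $\mu$ be the probability measure
on $C_b$ that gives mass $2^{-k}$ to each interval of step $k$; it has no
atoms. If $k\geq1$ and $s_{k+1}(b)\leq|U|<s_k(b)$, then $U$ meets at most two
intervals of step $k-1$. By~\eqref{N bound},
\[
\mu(U)\leq2^{2-k}\leq16/N_b(|U|).
\]
If $0<t<\Phi_\theta(f_b)$, there are arbitrarily small $\delta$ such that
$N_b(r)\geq r^{-t}$ for all positive $r\in[\delta^{1/\theta},\delta]$. For such
$\delta$, every $(\delta,\theta)$-cover $\{U_i\}$ of $C_b$ satisfies
$1\leq\sum_i\mu(U_i)\leq16\sum_i|U_i|^t$. Therefore $\uda C_b\geq t$.
\end{proof}

For $B\in[0,1)$ let $\varphi_B(\theta):=\theta B/(1-(1-\theta)B)$. When
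$\theta>0$, this is the solution $t\in[0,1)$ of
\begin{equation}\label{phi}
\frac{t}{\theta(1-t)}=\frac{B}{1-B},
\end{equation}
an equation whose left hand side is strictly increasing in $t$. The following
estimate comes from~\cite[Theorem 4.3]{AM}; we include its short proof.

\begin{lem}\label{countable}
Suppose that $B:=\ubd C_a<1$, and let $a'$ be an infinite subsequence of $a$.
Then $\uda D_{a'}\leq\varphi_B(\theta)$ for all $\theta\in[0,1]$.
\end{lem}

\begin{proof}
As $D_{a'}$ is countable, we may assume $\theta>0$. Fix
$t\in(\varphi_B(\theta),1)$ and define $\beta\in(B,1)$ by
$\beta/(1-\beta)=t/(\theta(1-t))$. Given $\delta$, define $r$ by
$r^{1-\beta}=\delta^{1-t}$, so that $r^{-\beta}=\delta^{-t/\theta}$. For small
$\delta$ we have $N_a(r)\leq r^{-\beta}$, because $\Phi_1(f_a)=B<\beta$. Hence
at most $\delta^{-t/\theta}$ terms of $a'$ exceed $r$, and the others add up to
at most $rN_a(r)\leq\delta^{1-t}$. So all but at most $\delta^{-t/\theta}$
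points of $D_{a'}$ lie in $[0,\delta^{1-t}]$. Cover this interval by
$\lceil\delta^{-t}\rceil$ intervals of length $\delta$, and each remaining
point by an interval of length $\delta^{1/\theta}$. The $t$-cost is at most
$3$.
\end{proof}

\section{Attainable dimension functions}\label{sec attainable}

From now on $a$ is a positive, non-increasing sequence with sum $1$ that
satisfies~\eqref{hyp H}, and we write $s_k:=s_k(a)$ and $B:=\ubd C_a$. If
$s_{k+1}\leq r<s_k$, then $r<\kappa_1^{-k}$, and~\eqref{N bound} gives
$N_a(r)\leq4r^{-\log2/\log\kappa_1}$. By Lemma~\ref{formula},
\[
B\leq\log2/\log\kappa_1<1 .
\]

\subsection{The Banaji--Rutar classes and the monotone quotient}

Let $D^+h(\theta)=\limsup_{\epsilon\to0^+}(h(\theta+\epsilon)-h(\theta))/\epsilon$
denote the upper right Dini derivative.

\begin{defi}[\cite{BR}]\label{def H}
For $0\leq\lambda<\alpha\leq1$, a function $h:[0,1]\to[\lambda,\alpha]$ belongs
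to $\mathcal{H}(\lambda,\alpha)$ if it is non-decreasing, it is continuous on
$(0,1]$, and
\[
D^+h(\theta)\leq
\frac{(h(\theta)-\lambda)(\alpha-h(\theta))}{(\alpha-\lambda)\,\theta}
\qquad\text{for }0<\theta<1 .
\]
\end{defi}

Since $xy/(x+y)$ is non-decreasing in each of $x,y\geq0$, we have
$\mathcal{H}(\lambda,\alpha)\subset\mathcal{H}(0,1)$. The Dini condition will
be used only through the following observation of
Angelini~\cite[Lemma 4.7]{Ang}, which we reprove.

\begin{lem}\label{quotient}
If $h\in\mathcal{H}(0,1)$ and $h(1)=B$, then
\[
Q(\theta):=\frac{h(\theta)}{\theta(1-h(\theta))}
\]
is non-increasing on $(0,1]$. In particular, $h\geq\varphi_B$ on $[0,1]$.
\end{lem}

\begin{proof}
Since $h\leq B<1$, the function $Q$ is continuous on $(0,1]$, and on $(0,1)$
the chain rule gives
\[
D^+Q(\theta)=\frac{D^+h(\theta)}{\theta(1-h(\theta))^2}
-\frac{h(\theta)}{\theta^2(1-h(\theta))}\leq0 .
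\]
A continuous function whose upper right Dini derivative is nowhere positive is
non-increasing~\cite[Chapter 11]{Bru}. For the last assertion, compare
$Q(\theta)\geq Q(1)=B/(1-B)$ with~\eqref{phi}, and note that $\varphi_B(0)=0$.
\end{proof}

\subsection{Thinning the sequence of gaps}

By the $k$-th \emph{block} of $a$ we mean the terms $a_n$ with
$2^k\leq n<2^{k+1}$. Their mean is $s_k-2s_{k+1}$, which lies between
$(1-2/\kappa_1)s_k$ and $s_k$. For $k\geq1$, each term of the $k$-th block lies
between the means of the two neighbouring blocks. Hence, by~\eqref{hyp H},
\begin{equation}\label{blocks}
a_n\asymp s_k\qquad\text{for } k\geq1\text{ and }2^k\leq n<2^{k+1}.
\end{equation}

\begin{lem}\label{thinning}
Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing and $1$-Lipschitz. Then $a$
can be split into two infinite subsequences $b$ and $a'$ in such a way that
\[
f_b(u)=\min\{f_a(u),f(u)\}+O(\log u)\qquad\text{as }u\to\infty .
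\]
\end{lem}

\begin{proof}
Put $u_k:=\log(1/s_k)$. For each $k\geq1$, keep the first
\[
m_k:=\min\bigl\{2^{k-1},\lfloor e^{f(u_k)}\rfloor\bigr\}
\]
terms of the $k$-th block. Let $b$ consist of the kept terms and $a'$ of all the
others. Both are infinite, as $1\leq m_k\leq2^{k-1}$. Let $u$ be large, write
$r=e^{-u}$, and choose $k$ with $s_{k+1}\leq r<s_k$.

By~\eqref{blocks}, the terms kept from the $k$-th block give
$N_b(r)\gtrsim m_k$. Now $2^{k-1}\geq N_a(r)/8$ by~\eqref{N bound}, and
$f(u_k)\geq f(u)-\log\kappa_2$ because $0<u-u_k\leq\log\kappa_2$. Thus
\[
N_b(r)\gtrsim\min\{N_a(r),e^{f(u)}\}.
\]

In the other direction, clearly $N_b(r)\leq N_a(r)$. By~\eqref{blocks}, the
contribution of the $i$-th block to $N_b(r)$ is at most a constant times
\[
m_i\min\{1,s_i/r\}\leq e^{f(u_i)}\min\{1,e^{u-u_i}\}\leq e^{f(u)}.
\]
The last inequality is the monotonicity of $f$ if $u_i\leq u$, and the
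Lipschitz condition if $u_i>u$. The blocks with
$i\geq p:=\lceil u/\log(\kappa_1/2)\rceil$ together contribute at most
$2^ps_p/r\leq(2/\kappa_1)^pe^u\leq1$. Hence $N_b(r)\lesssim u\,e^{f(u)}$, and
the lemma follows on taking logarithms.
\end{proof}

\subsection{Realizing a prescribed function}

\begin{theo}[{Angelini \cite[Theorem 4.17]{Ang}}]\label{main}
Let $a$ be a positive, non-increasing sequence with sum $1$
satisfying~\eqref{hyp H}. Suppose that $h\in\mathcal{H}(\lambda,\alpha)$ for
some $0\leq\lambda<\alpha\leq1$, that $h(1)=\ubd C_a$, and that
$h(\theta)\leq\uda C_a$ for all $\theta\in[0,1]$. Then some
$E\in\mathcal{C}_a$ satisfies $\uda E=h(\theta)$ for all $\theta\in[0,1]$.
\end{theo}

In view of Lemmas~\ref{formula} and~\ref{thinning}, we need a function $f$ with
$\Phi_\theta(\min\{f_a,f\})=h(\theta)$. For each rational $\theta$ we select a
window on which $f_a$ is large, and we require $f(v)\geq h(\theta)v$ there. We
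also require $f(v)\geq h(0)v$ everywhere. The least non-decreasing
$1$-Lipschitz function with these properties will do, provided that the windows
are far apart.

\begin{proof}
\emph{Step 1. The function $f$.} Enumerate $\mathbb{Q}\cap(0,1)$ as
$\theta_1,\theta_2,\dots$, and put $h_j:=h(\theta_j)$ and $Q_j:=Q(\theta_j)$,
with $Q$ as in Lemma~\ref{quotient}. By hypothesis and Lemma~\ref{formula},
$h_j\leq\Phi_{\theta_j}(f_a)$. So there are arbitrarily large $w_j>0$ such that
\begin{equation}\label{window}
f_a(v)\geq(h_j-1/j)\,v\qquad\text{for all }v\in W_j:=[w_j,w_j/\theta_j].
\end{equation}
Choose them one after another, so large that the numbers $\ell_j:=(1-h_j)w_j$
satisfy
\begin{equation}\label{sparse}
\ell_j\geq j\,(1+Q_i)\,\ell_i\qquad\text{whenever }i<j .
\end{equation}
In particular $\ell_j$ increases to infinity. For $v\geq0$ define
\begin{equation}\label{def f}
\begin{split}
g_j(v)&:=\min\{v-\ell_j,\ h_jv,\ Q_j\ell_j\},\\
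f(v)&:=\max\Bigl\{h(0)v,\ \sup_jg_j(v)\Bigr\}.
\end{split}
\end{equation}
Then $0\leq f(v)\leq v$, and $f$ is non-decreasing and $1$-Lipschitz, being a
supremum of such functions. Moreover $g_j(v)=h_jv$ on $W_j$, since
$v-\ell_j\geq h_jv$ for $v\geq w_j$ and $Q_j\ell_j=h_jw_j/\theta_j$.

\smallskip
\emph{Step 2. The bound $\Phi_\theta(\min\{f_a,f\})\geq h(\theta)$.} For
$\theta=0$ this follows from $\Phi_0(f_a)\geq h(0)$ and $f(v)\geq h(0)v$. For
$\theta>0$, let $j\to\infty$ along indices for which $\theta_j$ tends to
$\theta$ from below. Then $[w_j,w_j/\theta]\subset W_j$, and on this window
$\min\{f_a(v),f(v)\}\geq(h_j-1/j)v$ by~\eqref{window} and Step~1. The bound
follows because $w_j\to\infty$ and $h_j\to h(\theta)$.

\smallskip
\emph{Step 3. The bound $\Phi_\theta(f)\leq h(\theta)$.} By~\eqref{sparse}, we
have $g_i(\ell_j)\leq Q_i\ell_i\leq\ell_j/j$ for $i<j$, and
$g_i(\ell_j)\leq\ell_j-\ell_i\leq0$ for $i\geq j$. So
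$f(\ell_j)/\ell_j\leq\max\{h(0),1/j\}$, which settles the case $\theta=0$.

Let $\theta>0$ and $t:=h(\theta)$, and suppose that $f(v)>tv$ for some $v>0$.
Since $h(0)\leq t$, there is $j$ with $g_j(v)>tv$. Then $h_j>t$, so
$\theta_j>\theta$, and Lemma~\ref{quotient} gives $Q_j\leq t/(\theta(1-t))$.
The inequalities $v-\ell_j>tv$ and $Q_j\ell_j>tv$ now yield
\begin{equation}\label{high}
\ell_j<(1-t)v<\ell_j/\theta .
\end{equation}
If $f(v)>tv$ at both $v=u$ and $v=u/\theta$, then~\eqref{high} provides indices
$i$ and $j$, respectively, such that
\[
\ell_i<(1-t)u<\ell_j<(1-t)u/\theta<\ell_i/\theta^2 .
\]
Hence $i<j$, and~\eqref{sparse} gives $j\leq\ell_j/\ell_i<\theta^{-2}$. This
leaves finitely many possibilities for $j$, so $u<\ell_j/(1-t)$ is bounded.
Consequently, for all large $u$ we have $f(v)\leq tv$ at one of the endpoints
of $[u,u/\theta]$, and $\Phi_\theta(f)\leq t$.

\smallskip
\emph{Step 4. The set $E$.} Apply Lemma~\ref{thinning} to $f$, obtaining $b$
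and $a'$. By Lemma~\ref{formula} and Steps 2 and 3,
\[
\uda C_b=\Phi_\theta(f_b)=\Phi_\theta(\min\{f_a,f\})=h(\theta)
\qquad\text{for all }\theta\in[0,1].
\]
By Lemmas~\ref{countable} and~\ref{quotient},
$\uda D_{a'}\leq\varphi_B(\theta)\leq h(\theta)$. The set
\[
E:=C_b\cup\Bigl(\sum_nb_n+D_{a'}\Bigr)
\]
uses each term of $a$ exactly once as a gap, so it belongs to $\mathcal{C}_a$,
and $\uda E=\max\{\uda C_b,\uda D_{a'}\}=h(\theta)$.
\end{proof}

To pass from the theorem to the characterization we use the necessity part
of~\cite[Theorem B]{BR}: \emph{for every non-empty bounded
$F\subset\mathbb{R}$, the function $\theta\mapsto\uda F$ belongs to
$\mathcal{H}(0,1)$.}

\begin{cor}[{\cite[Corollary 4.18]{Ang}}]\label{characterization}
Under~\eqref{hyp H}, the functions $\theta\mapsto\uda E$ with
$E\in\mathcal{C}_a$ are precisely the $h\in\mathcal{H}(0,1)$ with $h(1)=B$ and
$h(\theta)\leq\uda C_a$ on $[0,1]$. Each of them satisfies
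$h(\theta)\geq\uda D_a=\varphi_B(\theta)$, and equality at a point
$\theta_0\in(0,1]$ implies equality throughout $[\theta_0,1]$.
\end{cor}

\begin{proof}
The conditions are sufficient by Theorem~\ref{main}, and necessary by the
result just quoted and Lemma~\ref{formula}. Lemma~\ref{quotient} gives
$h\geq\varphi_B$. Applying this to $E=D_a$ and using Lemma~\ref{countable}, we
get $\uda D_a=\varphi_B(\theta)$. Finally, $h(\theta_0)=\varphi_B(\theta_0)$
means that $Q(\theta_0)=Q(1)$. The monotone function $Q$ is then constant on
$[\theta_0,1]$, so $h=\varphi_B$ there by~\eqref{phi}.
\end{proof}

\begin{rmk}
The proof shows that every attainable function is attained by the union of a
decreasing Cantor set $C_b$ and a translate of a set $D_{a'}$. This is
consistent with~\cite[Remark 4.20]{Ang}, where such unions are shown to be
insufficient when $b$ is required to satisfy~\eqref{hyp H}. Our subsequence $b$
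is under no such restriction.
\end{rmk}

\section*{Further Work}

The three conditions in Corollary~\ref{characterization} are necessary for
every sequence $a$, since Lemma~\ref{formula} requires no regularity. In the
proof that they are sufficient, \eqref{hyp H} enters only through the
inequality $B<1$ and Lemma~\ref{thinning}.

\begin{question}
For which positive, non-increasing sequences $a$ with sum $1$ does the
characterization in Corollary~\ref{characterization} remain true?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ang}
N.~Angelini, \emph{Attainable forms of intermediate dimensions of complementary
sets}, arXiv:2610.35834 (2026).

\bibitem{survey}
N.~Angelini, C.~Cabrelli and U.~Molter, \emph{Same gaps, different sets: a
survey on complementary sets and their dimensions}, arXiv:2610.28960 (2026).

\bibitem{AM}
N.~Angelini and U.~Molter, \emph{Intermediate dimensions of complementary
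sets}, arXiv:2412.12999.

\bibitem{BR}
A.~Banaji and A.~Rutar, \emph{Attainable forms of intermediate dimensions},
Ann. Fenn. Math. \textbf{47} (2022), 939--960.

\bibitem{BR2}
A.~Banaji and A.~Rutar, \emph{Lower box dimension of infinitely generated
self-conformal sets}, arXiv:2406.12821.

\bibitem{BT}
A.~S. Besicovitch and S.~J. Taylor, \emph{On the complementary intervals of a
linear closed set of zero Lebesgue measure}, J. London Math. Soc. \textbf{29}
(1954), 449--459.

\bibitem{Bru}
A.~Bruckner, \emph{Differentiation of Real Functions}, 2nd ed., CRM Monograph
Series 5, American Mathematical Society, 1994.

\bibitem{Fal}
K.~J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{FFK}
K.~J. Falconer, J.~M. Fraser and T.~Kempton, \emph{Intermediate dimensions},
Math. Z. \textbf{296} (2020), 813--830.

\bibitem{GHM}
I.~Garc\'ia, K.~Hare and F.~Mendivil, \emph{Assouad dimensions of complementary
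sets}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 517--540.

\bibitem{KS}
T.~Keleti and P.~Shmerkin, \emph{New bounds on the dimensions of planar
distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem{Li}
J.~Li, \emph{Macroscopic return-time spectra and Hausdorff dimension
transitions}, arXiv:2611.06416 (2026).

\bibitem{Rutar}
A.~Rutar, \emph{Attainable forms of Assouad spectra}, Indiana Univ. Math. J.
\textbf{73} (2024), 1331--1356.

\end{thebibliography}

\end{document}
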